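\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\oB}{\mathring B}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily Connectedness of suns and a Helly property of the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A closed subset of a normed space is a sun if every outside point lies on a ray whose endpoint is a nearest point of the set for the whole ray. Koshcheev proved in 1975 that finite-dimensional suns are connected. Whether they meet every ball in a connected set has been decided only in the plane and for special norms. We show that they do for every norm in dimension three, and that they need not in $\ell_1^n$ when $n\geq4$. For polyhedral norms in any dimension, they do precisely when any four faces of the unit ball that meet three at a time have a common point. In dimension three we also obtain a topological characterization: a closed set is a sun if and only if its nonempty intersections with open balls are contractible.
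\end{abstract}

\section{Introduction}

In this paper $X$ is a finite-dimensional real normed space with closed unit ball $B$ and unit sphere $S$, and $M$ is a nonempty closed subset of $X$. The distance function and the nearest-point map of $M$ are
\[
d(x):=\min_{y\in M}\|x-y\|,\qquad P(x):=\{y\in M\colon \|x-y\|=d(x)\}.
\]
Following Efimov and Stechkin, $M$ is called a \emph{sun} if every $x\notin M$ has a nearest point $y$ that is nearest to all points of the ray from $y$ through $x$. For smooth norms the suns are the closed convex sets. For other norms they form a larger class, which contains all Chebyshev sets; see the surveys \cite{Vlasov,AT}.

Vlasov showed that $M$ is a sun as soon as all the sets $P(x)$ are acyclic \cite{Vlasov}. Much less is known in the opposite direction. Suns are connected by a theorem of Koshcheev \cite{Kos}, and path-connected by a theorem of Brown \cite{Brown88}. Call $M$ \emph{$B$-connected} if its intersection with every closed ball is connected (or empty). The first step towards any converse of Vlasov's theorem is the following problem; see \cite{Brown02,Alimov15,AT}.
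\begin{quotation}\noindent
Is every sun in a finite-dimensional normed space $B$-connected? If not, which spaces have only $B$-connected suns?
\end{quotation}
The answer is positive in the plane and in $\ell_\infty^n$, by work of Berens and Hetzelt \cite{BH1,BH2}, and in Brown's $(BM)$-spaces \cite{Brown87,Brown88,Alimov15}. The polyhedral $(BM)$-spaces are the $\ell_\infty$-sums of spaces of dimension at most two \cite{Brown03}. In dimension three, Alimov treated cylindrical norms \cite{Alimov20}, and, for arbitrary norms, the \emph{strict} suns, in which every nearest point has the ray property \cite{Alimov18}. To our knowledge the problem has remained open for general suns in every dimension $n\geq3$.

We say that $X$ has the \emph{Helly property} if any four exposed faces of $B$ that meet three at a time have a common point. Our results are these.
\begin{itemize}
\item In dimension three every sun is $B$-connected. Moreover, the suns are exactly the closed sets whose nonempty intersections with open balls are contractible (Theorems~\ref{t:three} and~\ref{t:char}).
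\item In a polyhedral space of any dimension, all suns are $B$-connected if and only if the space has the Helly property (Theorem~\ref{t:spaces}).
\item The Helly property is necessary for every norm. It fails in $\ell_1^n$ for $n\geq4$, so the dimension three is sharp (Theorem~\ref{t:nec} and Example~\ref{e:l1}).
\end{itemize}
We do not know whether the Helly property is sufficient for nonpolyhedral norms in dimension four and higher.

The approach has parallels in the work of Bauschke, Wang, Ye and Yuan on Bregman Chebyshev sets \cite{BWYY}. They recover the shape of a set from the first-order behaviour of its distance function. Their tools are the curves along which a nearest point persists \cite[Proposition~3.2]{BWYY}, a monotonicity inequality in the dual variable, found by testing each of two points against the nearest point of the other \cite[Proposition~4.4]{BWYY}, and the limiting gradients of the distance function \cite[Theorem~5.4]{BWYY}. A nonsmooth norm has no Legendre gradient map, and the dual variable becomes a face of the dual ball. We rescale the distance function so that the rays of a sun become complete lines. Lemma~\ref{l:cross} then resembles their monotonicity inequality. In the polyhedral case, the statement that there is a single limiting gradient is analogous to the statement that the relevant gradients lie in a single face of the dual ball.

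Section~\ref{s:assume} contains examples and the facts we quote. In Section~\ref{s:solar} we prove that the nearest points of a sun never separate their sphere. Section~\ref{s:tangent} extracts, from a sun that is not $B$-connected, a pair of tangent functions which we call an obstruction. Obstructions are ruled out for polyhedral spaces with the Helly property in Section~\ref{s:poly}, and for three-dimensional spaces in Section~\ref{s:three}. Section~\ref{s:char} characterizes three-dimensional suns. The counterexamples are in Section~\ref{s:nec}.

\medskip\noindent{\bf Notation:} $B(x,r)$ and $\oB(x,r)$ are the closed and the open ball with centre $x$ and radius $r$. The unit sphere of the dual space is $S^*$. For $f\in S^*$ and $u\in S$ we put
\[
F(f):=\{u\in S\colon f(u)=1\},\qquad J(u):=\{f\in S^*\colon f(u)=1\}.
\]
The sets $F(f)$ are the \emph{exposed faces} of $B$. We write $\RR_+=[0,+\infty)$.

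\section{Standing Assumptions and Examples}\label{s:assume}

Two assumptions are in force in every section.
\begin{itemize}
\item[\bfseries A1] $X$ is a real normed space with $1\leq\dim X<+\infty$.
\item[\bfseries A2] $M$ is a nonempty closed subset of $X$.
\end{itemize}
The space $X$ is \emph{polyhedral} if $B$ is a polytope. In that case only finitely many different sets $J(u)$ occur.

\begin{lemma}\label{l:helly}
Suppose that $X$ has the Helly property. If every three members of a family of exposed faces meet, then the whole family has a common point.
\end{lemma}
\begin{proof}
By compactness it suffices to treat families of $k\geq4$ faces, and we use induction on $k$. Every four members meet, by the Helly property. A nonempty intersection $F(f_1)\cap F(f_2)$ is the exposed face $F(\frac12f_1+\frac12f_2)$. Replacing two members by their intersection thus gives $k-1$ faces, every three of which meet.
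\end{proof}

\begin{example}\label{e:helly}\leavevmode
\begin{enumerate}
\item \emph{Zonotopes.} Let $B=\sum_k[-z_k,z_k]$. If $F(f)$ meets $F(f')$, then $\|f+f'\|=2$, and so $f(z_k)f'(z_k)\geq0$ for every $k$. Hence pairwise intersecting faces share a point of the form $\sum_k\pm z_k$, and $X$ has the Helly property.
\item \emph{Products.} An exposed face of $B_1\times B_2$ is a product whose factors are exposed faces or whole balls. The Helly property therefore passes to $\ell_\infty$-sums.
\item \emph{Tetrahedral faces.} If $B$ is a polytope and one of its faces is a tetrahedron, then the four triangles of that face violate the Helly property. This covers every simplicial unit ball of dimension at least four.
\end{enumerate}
\end{example}

Besides the theorems of Rademacher and Brouwer, we use the following classical results.

\begin{fact}\label{f:classical}\leavevmode
\begin{enumerate}
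\item For $u\in S$ and $y\in X$, we have $\lim_{s\to+\infty}(\|su+y\|-s)=\max_{f\in J(u)}f(y)$.
\item A nonempty compact connected subset of the $2$-sphere whose complement is nonempty and connected has a base of neighbourhoods that are open discs.
\item A retract of an open subset of $X$ is contractible if it is nonempty and each of its compact subsets is contractible in it.
\end{enumerate}
\end{fact}
Item (i) is the formula for the directional derivative of a norm. Item (ii) follows from the Riemann mapping and Schoenflies theorems. Item (iii) follows from Whitehead's theorem and \cite[Proposition~A.11]{Hatcher}.

\section{Solar Directions and Nearest Points}\label{s:solar}

\begin{definition}
A vector $u\in S$ is a \emph{solar direction} at $x\notin M$ if
\begin{equation}\label{e:solar}
d(x+tu)=d(x)+t\qquad\forall t\geq-d(x).
\end{equation}
\end{definition}
Condition \eqref{e:solar} says that $x-d(x)u$ belongs to $M$ and is nearest to the whole ray. So $M$ is a sun exactly when every $x\notin M$ has a solar direction. Since $d$ is continuous, the pairs $(x,u)$ satisfying \eqref{e:solar} form a closed subset of $(X\setminus M)\times S$. Likewise, $P$ is upper semicontinuous with nonempty compact values.

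\begin{proposition}\label{p:nonsep}
Let $M$ be a sun and let $x\notin M$. Then the complement of $P(x)$ in the sphere $x+d(x)S$ is nonempty and connected.
\end{proposition}
\begin{proof}
We may assume that $x=0$ and $d(0)=1$. The set in question is $S\setminus M$, and its components are open in $S$.

Let $\|z\|<1$ and let $u$ be solar at $z$. The ray $z+\RR_+u$ misses $M$. It crosses $S$ at a single point $e(z,u)\in S\setminus M$, which depends continuously on $(z,u)$. If $u'$ is also solar at $z$, then $u'\neq-u$ by \eqref{e:solar}. Since $d$ is $1$-Lipschitz,
\[
d(z+su+tu')\geq d(z)+|s-t|>0\qquad\forall s,t\geq0.
\]
Thus the rays from $z$ with directions in $[u,u']$ trace a path in $S\setminus M$ from $e(z,u)$ to $e(z,u')$. The component of $S\setminus M$ containing $e(z,u)$ therefore depends on $z$ only. It is a locally constant function of $z$, because limits of solar directions are solar. Hence it is one fixed component $C$.

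Now take $q\in S\setminus M$ and set $\varphi:=d+\|\cdot\|$. As $\varphi(q)>1$, there is $\lambda\in(0,1)$ such that $z:=\lambda q$ satisfies $\varphi(z)>1$. Let $u$ be solar at $z$. Every point $y=z+tu$ of the segment $[z,e(z,u)]$ satisfies $\varphi(y)=d(z)+t+\|z+tu\|\geq\varphi(z)>1$. Hence $y\neq0$ and
\[
d(y/\|y\|)\geq d(y)-(1-\|y\|)>0.
\]
So the radial projection of this segment joins $q$ to $e(z,u)$ in $S\setminus M$, and $q\in C$.
\end{proof}

\section{Tangent Functions of Distance Functions}\label{s:tangent}

If a ball cuts a sun into two pieces, we magnify the distance functions of the pieces at a suitable point. The next definition records what survives in the limit. Limits of rescaled Lipschitz functions are used in a similar way for infinity harmonic functions in \cite{CE}.

\begin{definition}\label{d:obs}
An \emph{obstruction} in $X$ consists of $1$-Lipschitz functions $v_1,v_2\colon X\to\RR$ vanishing at $0$, compact sets $U_1,U_2\subset S$, and a number $\kappa\in[0,1)$, such that
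\[
v:=\min\{v_1,v_2\}\qquad\text{and}\qquad g:=\max\{v_1,v_2\}
\]
have the following properties.
\begin{itemize}
\item[\bfseries O1] $g(z)\geq-\kappa\|z\|$ for every $z\in X$.
\item[\bfseries O2] For every $z\in X$ and $i\in\{1,2\}$ there is $p\in S$ with $v_i(z-tp)=v_i(z)-t$ for all $t\geq0$.
\item[\bfseries O3] For every $z\in X$ there are $i\in\{1,2\}$ and $u\in U_i$ with
\begin{equation}\label{e:line}
v_i(z+tu)=v(z+tu)=v(z)+t\qquad\forall t\in\RR.
\end{equation}
\item[\bfseries O4] At $z=0$, \eqref{e:line} holds for every $i\in\{1,2\}$ and every $u\in U_i$.
\end{itemize}
\end{definition}

If $v_i(z)<g(z)$, then the index in \textbf{O3} must be $i$. By \textbf{O2} there is $p\in S$ with $v_i(-p)=-1$, and $g(-p)>-1$ by \textbf{O1}. Consequently, \emph{both $U_1$ and $U_2$ are nonempty}.

\begin{lemma}\label{l:tangent}
Let $w_1,w_2\colon X\to\RR$ be $1$-Lipschitz and put $w:=\min\{w_1,w_2\}$. Let $V_1,V_2\subset S$ be closed, $c\in(0,+\infty]$, $\kappa\in[0,1)$ and $b\in X$. Suppose that $w_1(b)=w_2(b)$, that
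\begin{equation}\label{e:ekeland}
\max\{w_1(x),w_2(x)\}\geq w(b)-\kappa\|x-b\|\qquad\forall x\in X,
\end{equation}
and that every $x$ near $b$ has the following two properties.
\begin{enumerate}
\item For each $i$ there is $p\in S$ with $w_i(x-tp)=w_i(x)-t$ for $0\leq t<c$.
\item There are $i$ and $u\in V_i$ with $w_i(x+tu)=w(x+tu)=w(x)+t$ for $|t|<c$.
\end{enumerate}
Let $U_i$ be the set of those $u\in V_i$ for which the identity in \textup{(ii)} holds at $x=b$. Then $X$ carries an obstruction with the sets $U_1,U_2$.
\end{lemma}
\begin{proof}
The sets $U_i$ are compact. By the Arzel\`a--Ascoli theorem there are $\tau_k\downarrow0$ such that the limits
\[
v_i(z):=\lim_{k\to\infty}\frac{w_i(b+\tau_kz)-w(b)}{\tau_k}\qquad(i=1,2)
\]
exist, uniformly on bounded sets. They are $1$-Lipschitz and vanish at $0$. Property \textbf{O1} follows from \eqref{e:ekeland}, and \textbf{O4} from the definition of $U_i$.

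Fix $z\in X$ and apply (ii) at $x_k:=b+\tau_kz$. Along a subsequence the index $i$ is constant and the directions $u_k$ converge to some $u\in V_i$. Letting $k\to\infty$ in (ii) with $t$ fixed shows that $u\in U_i$. If instead we replace $t$ by $\tau_kt$, subtract $w(b)$ and divide by $\tau_k$, then the limit is \eqref{e:line}. This proves \textbf{O3}, and \textbf{O2} follows from (i) in the same way.
\end{proof}

The point $b$ will be found by penalized minimization, which is the finite-dimensional form of Ekeland's principle \cite{Ekeland}.

\begin{proposition}\label{p:reduce}
If some sun in $X$ is not $B$-connected, then $X$ carries an obstruction.
\end{proposition}
\begin{proof}
Let $M$ be a sun, and suppose that $M\cap B(x_0,r)$ is the disjoint union of two nonempty compact sets. For $R>r$ close to $r$, the set $M\cap B(x_0,R)$ lies in a small neighbourhood of $M\cap B(x_0,r)$. So it is the disjoint union of compact sets $M_1$ and $M_2$, both of which meet $B(x_0,r)$. Put $w_i:=\dist(\cdot,M_i)$, $w:=\min\{w_1,w_2\}$ and $G:=\max\{w_1,w_2\}$. Then $G>0$ everywhere and $G(x_0)\leq r$.

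Choose $\kappa\in(r/R,1)$ and a minimizer $b$ of $G+\kappa\|\cdot-x_0\|$. Then
\[
G(b)+\|b-x_0\|\leq r/\kappa<R,\qquad G(x)\geq G(b)-\kappa\|x-b\|\quad\forall x\in X.
\]
If $w_1(b)>w_2(b)$, then moving $b$ towards a nearest point of $M_1$ would decrease $G$ at unit rate, against the second inequality. By symmetry, $w_1(b)=w_2(b)$.

Put $c:=G(b)/2$. For $x$ near $b$ we have $w(x)>c$ and $G(x)+\|x-x_0\|<R$. Hence $P(x)\subset M_1\cup M_2$ and $d(x)=w(x)$. The direction from a nearest point of $M_i$ to $x$ satisfies Lemma~\ref{l:tangent}(i). Let $u$ be solar at $x$, and choose $i$ with $x-d(x)u\in M_i$. For $|t|<c$,
\[
d(x)+t=d(x+tu)\leq w(x+tu)\leq w_i(x+tu)\leq d(x)+t.
\]
This is Lemma~\ref{l:tangent}(ii) with $V_1=V_2=S$, so that lemma applies.
\end{proof}

We say that $u\in S$ \emph{calibrates} a function $v$ at $z$ if $v(z+tu)=v(z)+t$ for all $t\in\RR$. Testing the forward end of one calibrated line against the backward end of another gives an inequality resembling monotonicity.

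\begin{lemma}\label{l:cross}
Let $v$ be $1$-Lipschitz. Suppose that $u$ calibrates $v$ at $z$ and $u'$ calibrates $v$ at $z'$. Then there is $f\in J(u)\cap J(u')$ with $f(z-z')\geq v(z)-v(z')$.
\end{lemma}
\begin{proof}
For $t>0$ choose $f_t\in S^*$ attaining the norm of $(z+tu)-(z'-tu')$. Then
\[
f_t(z-z')+t\,f_t(u+u')\geq v(z+tu)-v(z'-tu')=v(z)-v(z')+2t.
\]
Since $f_t(u+u')\leq2$, we get $f_t(z-z')\geq v(z)-v(z')$, and $f_t(u+u')\to2$ as $t\to+\infty$. Any cluster point of $(f_t)$ has the required properties.
\end{proof}

\section{Polyhedral Spaces}\label{s:poly}

We first show that a simplest obstruction is very rigid.

\begin{proposition}\label{p:minimal}
If a polyhedral space carries an obstruction, then it carries one for which
\begin{equation}\label{e:min}
v_i(z-tu)\leq g(z)-t\qquad\forall z\in X,\ i\in\{1,2\},\ u\in U_i,\ t\geq0.
\end{equation}
\end{proposition}
\begin{proof}
Only finitely many pairs $(i,J(u))$ with $u\in U_i$ are possible. Choose an obstruction for which their number is smallest, and fix $z,i,u,t$ as in \eqref{e:min}.

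Let $\kappa'\in(\kappa,1)$. By \textbf{O1},
\[
g(y)+\kappa'\|y-z\|\geq(\kappa'-\kappa)\|y-z\|-\kappa\|z\|\qquad\forall y\in X.
\]
So the left side has a minimizer $b$, and
\begin{equation}\label{e:bbound}
g(b)+\kappa'\|b-z\|\leq g(z),\qquad \|b-z\|\leq\frac{g(z)+\kappa\|z\|}{\kappa'-\kappa}.
\end{equation}
Also $g(y)\geq g(b)-\kappa'\|y-b\|$ for all $y$. This forces $v_1(b)=v_2(b)$, since otherwise \textbf{O2} would let us decrease $g$ from $b$ at unit rate.

Apply Lemma~\ref{l:tangent} at $b$ to $v_1,v_2$, with the sets $U_1,U_2$, the constant $\kappa'$ and $c=+\infty$. It yields an obstruction with sets $U_1'\subset U_1$ and $U_2'\subset U_2$. By minimality there is $u'\in U_i'$ with $J(u')=J(u)$. By the definition of $U_i'$ we have $v_i(b-su')=g(b)-s$ for every $s$. Therefore
\[
v_i(b-tu)\leq g(b)-s+\|su'-tu\|.
\]
Let $s\to+\infty$. Since $J(u')=J(u)$, Fact~\ref{f:classical}(i) gives $v_i(b-tu)\leq g(b)-t$. With \eqref{e:bbound} we obtain
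\[
v_i(z-tu)\leq g(b)+\|b-z\|-t\leq g(z)-t+(1-\kappa')\|b-z\|.
\]
By \eqref{e:bbound} again, the last term tends to $0$ as $\kappa'\uparrow1$.
\end{proof}

The next result holds for every norm.

\begin{proposition}\label{p:gradients}
Consider an obstruction that satisfies \eqref{e:min}. Suppose that $g$ is differentiable at $z$ with derivative $f$, and that $g(z)=v_i(z)$. Then $f\in S^*$, and the face $F(f)$ contains $U_i$ and meets $U_{3-i}$.
\end{proposition}
\begin{proof}
We may take $i=2$. Since $g$ is $1$-Lipschitz, $\|f\|\leq1$. For $u\in U_2$ and $s\geq0$, \eqref{e:min} at the point $z+su$ gives $g(z+su)\geq v_2(z)+s=g(z)+s$. Hence $f(u)=1$. Thus $f\in S^*$ and $U_2\subset F(f)$. If $v_1(z)=v_2(z)$, then $U_1\subset F(f)$ for the same reason, and we are done.

Assume that $v_1(z)<v_2(z)$, and pick $p\in U_2$. By \eqref{e:min} and the Lipschitz property,
\[
v_2(z-tp)=g(z)-t\qquad\forall t\geq0.
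\]
For large $t$, \textbf{O1} gives $g(z-tp)>g(z)-t$, so that $v_1(z-tp)>v_2(z-tp)$. Let $T>0$ be the first time at which $v_1$ and $v_2$ agree on this ray, and put $z':=z-Tp$. Then $v(z')=g(z)-T$.

For $0\leq t<T$, the direction supplied by \textbf{O3} at $z-tp$ lies in $U_1$. Letting $t\uparrow T$, we find $u\in U_1$ that calibrates $v$ at $z'$. Now apply \eqref{e:min} at the point $z+su$, with the direction $p\in U_2$:
\[
g(z+su)\geq v_2(z'+su)+T\geq v(z'+su)+T=g(z)+s.
\]
Hence $f(u)=1$.
\end{proof}

\begin{theorem}[polyhedral spaces]\label{t:poly}
If $X$ is polyhedral and has the Helly property, then every sun in $X$ is $B$-connected.
\end{theorem}
\begin{proof}
Otherwise Propositions~\ref{p:reduce} and~\ref{p:minimal} give an obstruction satisfying \eqref{e:min}. Let $\Gamma$ be the set of derivatives of $g$ at its points of differentiability. By Proposition~\ref{p:gradients}, each face $F(f)$ with $f\in\Gamma$ contains one of the sets $U_1,U_2$ and meets the other. Among any three of these faces, two contain the same set $U_i$, and the third meets that set. So every three of them meet.

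By Lemma~\ref{l:helly} there is $m\in S$ with $f(m)=1$ for all $f\in\Gamma$. By the theorems of Rademacher and Fubini, $g(z+tm)=g(z)+t$ along almost every line parallel to $m$. By continuity this holds along all of them. In particular $g(-m)=-1$, which contradicts \textbf{O1}.
\end{proof}

\section{Three-Dimensional Spaces}\label{s:three}

For a nonpolyhedral norm there may be no simplest obstruction. In dimension three, a separation argument in the plane takes its place.

In this section we fix an obstruction and put
\[
U:=U_1\cup U_2,\qquad O:=\{z\in S\colon v(z)<-\kappa\}.
\]
By \textbf{O4}, every $u\in U$ calibrates $v$ at $0$, and so $-U\subset O$. Lemma~\ref{l:cross} then shows that
\begin{equation}\label{e:share}
J(u)\cap J(u')\neq\varnothing,\qquad \|su+tu'\|=s+t\qquad\forall u,u'\in U,\ s,t\geq0.
\end{equation}
Write $u\sim u'$ if $-u$ and $-u'$ lie in the same component of $O$. These components are open in $S$. Hence each equivalence class is open and closed in $U$. By \textbf{O1}, the relatively open sets $\{z\in S\colon v_i(z)<-\kappa\}$, $i=1,2$, are disjoint. Their union is $O$, and they contain $-U_1$ and $-U_2$ respectively. So \emph{there are at least two classes}.

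\begin{lemma}\label{l:component}
Let $z\in O$ and $a\in U$. Then $z$ lies in the component of $O$ containing $-a$ in each of the following cases.
\begin{enumerate}
\item $v(z-ta)=v(z)-t$ for all $t\geq0$.
\item $z\in\RR a+\RR_+c$ for some $c\in U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Put $y:=z-ta$. Then $v(y)<0$, so $y\neq0$. Since $\bigl|\|y\|-1\bigr|\leq t$, we have $v(y/\|y\|)\leq v(y)+t=v(z)$. Thus $t\mapsto y/\|y\|$ is a path in $O$. It starts at $z$ and converges to $-a\in O$.

(ii): Write $z=\lambda a+\mu c$ with $\mu\geq0$. Recall that $v(\lambda a)=\lambda$ and $v(\mu c)=\mu$. If $\lambda\geq0$, then the Lipschitz property gives $v(z)\geq|\lambda-\mu|\geq0$, which is impossible. So $\lambda<0$. For every $\lambda'\leq0$,
\[
\mu+\lambda'=v(\mu c)-|\lambda'|\leq v(\lambda'a+\mu c)\leq v(\lambda'a)+\mu=\lambda'+\mu.
\]
Taking $\lambda'=\lambda-t$, we see that (i) applies.
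\end{proof}

\begin{lemma}\label{l:neighbour}
Let $u,u'\in U$ with $u\not\sim u'$. Then there are $a\in U$ with $a\sim u$, and functionals
\[
f\in\bigl(J(a)\cap J(u)\bigr)\setminus J(u'),\qquad h\in\bigl(J(a)\cap J(u')\bigr)\setminus J(u).
\]
In particular, $a\neq u$.
\end{lemma}
\begin{proof}
Let $C$ be the class of $u$. By \eqref{e:share}, the segment $[-u,-u']$ lies in $S$. Consider its points at which $v$ is calibrated by an element of $C$, and its points at which $v$ is calibrated by an element of $U\setminus C$. These two sets are closed. They cover the segment by \textbf{O3}, and they contain $-u$ and $-u'$ respectively. So they share a point $z=-(1-s)u-su'$.

By Lemma~\ref{l:component}(i), $z\notin O$. Hence $v(z)\geq-\kappa>-1$. Let $a\in C$ calibrate $v$ at $z$. Lemma~\ref{l:cross}, applied to $a$ at $z$ and $u$ at $0$, gives $f\in J(a)\cap J(u)$ with $f(z)\geq v(z)>-1$. Therefore $f(u')\neq1$. Using $u'$ in place of $u$ gives $h$.
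\end{proof}

\begin{lemma}\label{l:radon}
Suppose that $\dim X\leq3$. Let $u,a,u',a'$ be four distinct points of $U$ with $u\sim a$, $u'\sim a'$ and $u\not\sim u'$. Then they can be split into two pairs $\{p,q\}$ and $\{p',q'\}$ such that $J(p)\cap J(q)=J(p')\cap J(q')$.
\end{lemma}
\begin{proof}
There is a nontrivial relation $\alpha u+\beta a+\alpha'u'+\beta'a'=0$. We claim that two of its coefficients are positive and two are negative. If not, then after a change of sign three of them are nonnegative. By the symmetry of the hypotheses we may assume that $\alpha,\alpha',\beta'\geq0$.

Let $\pi\colon X\to X/\RR a$ be the quotient map, and let $V$ be the component of $O$ containing $-u'$ and $-a'$. By Lemma~\ref{l:component}(ii),
\begin{equation}\label{e:rays}
\text{the connected set $\pi(V)$ misses the rays $\RR_+\pi u$, $\RR_+\pi u'$ and $\RR_+\pi a'$.}
\end{equation}
By \eqref{e:share}, $U$ contains no antipodal pair. So $\pi u$, $\pi u'$ and $\pi a'$ are nonzero. We have
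\[
\alpha\,\pi u+\alpha'\pi u'+\beta'\pi a'=0,
\]
and these three coefficients are not all zero.

Suppose that one of the coefficients vanishes, or that $\pi u'$ and $\pi a'$ are linearly dependent. Then two of the three vectors point in opposite directions. So $-\pi u'$ or $-\pi a'$ lies on one of the rays, against \eqref{e:rays}. In the remaining case, $X/\RR a$ is a plane and the three rays cut it into three open convex sectors. The point $-\pi u'$ lies in the sector spanned by $\pi u$ and $\pi a'$, while $-\pi a'$ lies in the sector spanned by $\pi u$ and $\pi u'$. This also contradicts \eqref{e:rays}, and the claim follows.

The relation now reads $y:=\lambda p+\mu q=\lambda'p'+\mu'q'$ with positive coefficients. By \eqref{e:share}, $\|y\|=\lambda+\mu=\lambda'+\mu'$. Hence $J(p)\cap J(q)$ and $J(p')\cap J(q')$ both equal $J(y/\|y\|)$.
\end{proof}

\begin{theorem}[three-dimensional suns are $B$-connected]\label{t:three}
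If $\dim X\leq3$, then every sun in $X$ is $B$-connected.
\end{theorem}
\begin{proof}
Otherwise Proposition~\ref{p:reduce} gives an obstruction. Among all $u,u'\in U$ with $u\not\sim u'$, choose a pair for which the nonempty convex set $J(u)\cap J(u')$ has the largest dimension. Take $a,f,h$ from Lemma~\ref{l:neighbour}. The same lemma, with $u$ and $u'$ exchanged, gives $a'\sim u'$ with $a'\neq u'$.

Apply Lemma~\ref{l:radon}. The functional $f$ excludes the splitting $\{u,a\},\{u',a'\}$. The functional $h$ excludes the splitting $\{a,u'\},\{u,a'\}$. Therefore
\[
J(u)\cap J(u')=J(a)\cap J(a'),\qquad\text{and so}\qquad J(u)\cap J(u')\subset J(a)\cap J(u').
\]
The last set also contains $h$. As $h(u)\neq1$, $h$ lies outside the affine hull of $J(u)\cap J(u')$. Thus $J(a)\cap J(u')$ has larger dimension. Since $a\not\sim u'$, this contradicts the choice of the pair.
\end{proof}

\section{Characterizations of Three-Dimensional Suns}\label{s:char}

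We need one approximation lemma. Its proof combines the usual skeleton argument for set-valued maps with cell-like values (see \cite{Cannon}) with an iteration.

\begin{lemma}\label{l:retract}
Let $T=X$ or $T=M$. Suppose that, for each $x\notin M$, the set $P(x)$ has a base of contractible open neighbourhoods in $T$. Then for every $\varepsilon>0$ there is a continuous map $\rho\colon X\to M$ with
\begin{equation}\label{e:select}
\|x-\rho(x)\|\leq d(x)+\varepsilon\min\{d(x),1\}\qquad\forall x\in X.
\end{equation}
\end{lemma}
\begin{proof}
Put $Y:=X\setminus M$. Call a subset of $Y\times T$ \emph{admissible} if it is open and contains the graph of $P|_Y$. We first show that every admissible set contains the graph of a continuous map $Y\to T$.

Let $G$ be admissible. Since $P$ is upper semicontinuous and compact-valued, and $Y$ is paracompact, there are a locally finite open cover $(W_j)$ of $Y$ and contractible open sets $N_j\subset T$ with
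\[
W_j\times N_j\subset G,\qquad P(\overline{W_j})\subset N_j,
\]
closures being taken in $Y$. The set
\[
G':=(Y\times T)\setminus\bigcup\nolimits_j\overline{W_j}\times(T\setminus N_j)
\]
is admissible and contained in $G$. Suppose that a simplex $\sigma$ lies in some $W_j$. A continuous map on $\partial\sigma$ with graph in $G'$ takes its values in $N_j$. So it extends to a continuous map on $\sigma$ with graph in $G$.

With $n:=\dim X$, put $G_n:=G$ and $G_{k-1}:=G_k'$ for $k=n,\dots,1$. Triangulate $Y$ so finely that every simplex lies in a member of each of the $n$ covers used. Send each vertex to one of its nearest points, and extend over the skeleta in turn. On the $k$-skeleton the graph lies in $G_k$. This proves the assertion.

Now let $0<\theta\leq\frac12$ and $\mu:=\min\{d,1\}$. The assertion gives a continuous map $\psi\colon Y\to X$ with
\[
d(\psi(x))<\theta\mu(x),\qquad\|x-\psi(x)\|<d(x)+\theta\mu(x).
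\]
It extends continuously to $X$ by the identity on $M$. For $k\geq1$, its iterates satisfy
\[
d(\psi^k(x))\leq\theta^k\mu(x),\qquad\|\psi^{k+1}(x)-\psi^k(x)\|\leq2\theta^k\mu(x).
\]
So they converge uniformly to a continuous map $\rho\colon X\to M$ with $\|x-\rho(x)\|\leq d(x)+5\theta\mu(x)$. Take $\theta\leq\varepsilon/5$.
\end{proof}

In the next theorem the new implication is (i)$\Rightarrow$(ii). The others are known in essence from work of Vlasov \cite{Vlasov}, Tsar'kov \cite{Tsarkov} and Alimov \cite{Alimov18}; we include the short proofs.

\begin{theorem}[characterizations of suns]\label{t:char}
If $\dim X=3$, then the following are equivalent:
\begin{enumerate}
\item $M$ is a sun;
\item for each $x\notin M$, both $P(x)$ and its complement in the sphere $x+d(x)S$ are nonempty and connected;
\item for every $\varepsilon>0$ there is a continuous retraction $\rho\colon X\to M$ satisfying \eqref{e:select};
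\item every nonempty intersection of $M$ with an open ball is contractible.
\end{enumerate}
In particular, every three-dimensional sun is contractible and is a retract of $X$.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): Since $P(x)=M\cap B(x,d(x))$, this follows from Theorem~\ref{t:three} and Proposition~\ref{p:nonsep}.

(ii)$\Rightarrow$(iii): By Fact~\ref{f:classical}(ii), $P(x)$ has a base of open disc neighbourhoods in its sphere. Thickening them radially gives a base of contractible open neighbourhoods in $X$. Apply Lemma~\ref{l:retract} with $T=X$.

(iii)$\Rightarrow$(iv): Let $V:=M\cap\oB(x_0,r)$ be nonempty. For any retraction $\rho$ onto $M$, $V$ is a retract of the open set $\rho^{-1}(V)$. A compact set $Q\subset V$ lies in $B(x_0,r')$ for some $r'<r$. Choose $\rho$ as in (iii) with $\varepsilon<r-r'$. For $q\in Q$ and $z\in[q,x_0]$,
\[
\|\rho(z)-x_0\|\leq d(z)+\varepsilon+\|z-x_0\|\leq\|q-z\|+\|z-x_0\|+\varepsilon<r.
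\]
So $(q,t)\mapsto\rho((1-t)q+tx_0)$ contracts $Q$ in $V$. Apply Fact~\ref{f:classical}(iii).

(iv)$\Rightarrow$(iii): The sets $M\cap\oB(x,d(x)+\delta)$, $\delta>0$, form a base of neighbourhoods of $P(x)$ in $M$. Apply Lemma~\ref{l:retract} with $T=M$.

(iii)$\Rightarrow$(i): Let $x\notin M$, and let $\rho_k$ be as in (iii) with $\varepsilon=1/k$. By Brouwer's theorem, the self-map
\[
z\mapsto x+k\,\frac{x-\rho_k(z)}{\|x-\rho_k(z)\|}
\]
of $B(x,k)$ has a fixed point $z_k=x+ku_k$, where $u_k\in S$. Then $\rho_k(z_k)=x-r_ku_k$ with $r_k\geq d(x)$, and
\[
k+r_k\leq d(z_k)+1/k\leq d(x)+k+1/k.
\]
Hence $r_k\to d(x)$. For $-d(x)\leq t\leq k$,
\[
d(x)+t-1/k\leq d(z_k)-(k-t)\leq d(x+tu_k)\leq r_k+t.
\]
So every cluster point of $(u_k)$ is a solar direction at $x$.
\end{proof}

\begin{remark}
By (iv), a nonempty intersection of a three-dimensional sun with a closed ball is contractible in each of its neighbourhoods. It is therefore acyclic in \v Cech cohomology. Thus the converse of Vlasov's theorem holds in dimension three.
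\end{remark}

\section{Necessity of the Helly Property}\label{s:nec}

We now prescribe the distance function and read off the set. The function we use is a real-valued form of the two-level AND--OR function. In Boolean complexity it is a standard example of a function whose value can always be certified without revealing all the variables; see \cite{BdW}.

\begin{theorem}\label{t:nec}
If $X$ fails the Helly property, then it contains a sun $M$, the union of two convex polyhedral cones, and a point $x$ for which $P(x)$ is disconnected.
\end{theorem}
\begin{proof}
Let the faces $F_k=F(f_k)$, $k=1,\dots,4$, meet three at a time without having a common point. Choose $u_k\in\bigcap_{j\neq k}F_j$, and define
\[
v:=\min\bigl\{\max\{f_1,f_2\},\ \max\{f_3,f_4\}\bigr\},\qquad M:=\{x\in X\colon v(x)\leq0\}.
\]
The function $v$ is $1$-Lipschitz, so $d\geq v$.

Let $x\notin M$. By symmetry we may assume that $v(x)=\max\{f_1(x),f_2(x)\}\leq f_3(x)$. Since $f_1(u_4)=f_2(u_4)=f_3(u_4)=1$, these relations persist along the line $x+\RR u_4$, and
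\[
v(x+tu_4)=v(x)+t\qquad\forall t\in\RR.
\]
Hence $x-v(x)u_4\in M$, and $d(x+tu_4)=v(x)+t$ for $t\geq-v(x)$. So $M$ is a sun, and $d=v$ outside $M$.

Put $\varepsilon_k:=1-f_k(u_k)\in(0,2]$. At the point $\sum_ku_k/\varepsilon_k$, each $f_j$ takes the value $\sum_k1/\varepsilon_k-1\geq1$. After scaling we obtain a point $x$ with $f_j(x)=1$ for all $j$. Then $d(x)=1$. For $p\in S$, we have $x-p\in M$ if and only if $f_1(p)=f_2(p)=1$ or $f_3(p)=f_4(p)=1$. Therefore
\[
P(x)=\bigl(x-(F_1\cap F_2)\bigr)\cup\bigl(x-(F_3\cap F_4)\bigr),
\]
and the two sets on the right are nonempty, compact and disjoint.
\end{proof}

\begin{theorem}[spaces with $B$-connected suns]\label{t:spaces}
For a polyhedral space $X$, the following are equivalent:
\begin{enumerate}
\item every sun in $X$ is $B$-connected;
\item for every sun in $X$, all the sets $P(x)$ are connected;
\item $X$ has the Helly property.
\end{enumerate}
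\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) is clear, (ii)$\Rightarrow$(iii) is Theorem~\ref{t:nec}, and (iii)$\Rightarrow$(i) is Theorem~\ref{t:poly}.
\end{proof}

\begin{corollary}
All suns in $X$ are $B$-connected if $B$ is a zonotope, or if $X$ is an $\ell_\infty$-sum of polyhedral spaces of dimension at most three.
\end{corollary}
\begin{proof}
Spaces of dimension at most three have the Helly property, by Theorems~\ref{t:three} and~\ref{t:nec}. Now combine Example~\ref{e:helly} with Theorem~\ref{t:poly}.
\end{proof}

The last example shows that Theorems~\ref{t:three} and~\ref{t:char} extend to no higher dimension.

\begin{example}\label{e:l1}
Let $X=\ell_1^n$ with $n\geq4$ and standard basis $(e_k)$, and put
\[
f_k(x):=x_1+x_2+x_3+x_4-2x_k\qquad(k=1,\dots,4).
\]
Then $e_k\in F(f_j)$ whenever $j,k\leq4$ and $j\neq k$. The faces $F(f_1)\cap F(f_2)=[e_3,e_4]$ and $F(f_3)\cap F(f_4)=[e_1,e_2]$ are disjoint. The sun of Theorem~\ref{t:nec} is
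\[
M=\{x\colon x_3+x_4+|x_1-x_2|\leq0\}\cup\{x\colon x_1+x_2+|x_3-x_4|\leq0\}.
\]
For $x=\frac12(e_1+e_2+e_3+e_4)$, the set $P(x)$ consists of the two skew segments $x-[e_1,e_2]$ and $x-[e_3,e_4]$.\footnote{The English abstract of \cite{Alimov12} names $\ell^1(n)$ as a $(BM)$-space. This example rules that out for $n\geq4$; presumably $\ell^\infty(n)$ is meant.} Consequently, \emph{all suns in all $n$-dimensional normed spaces are $B$-connected if and only if $n\leq3$.}
\end{example}

\small
\begin{thebibliography}{99}

\bibitem{Alimov12} A.\ R.\ Alimov, Local solarity of suns in normed linear spaces, \emph{Fundam.\ Prikl.\ Mat.}~17 (2012), no.~7, 3--14; \emph{J.\ Math.\ Sci.}~197 (2014), 447--454.

\bibitem{Alimov15} A.\ R.\ Alimov, On finite-dimensional Banach spaces in which suns are connected, \emph{Eurasian Math.\ J.}~6 (2015), no.~4, 7--18.

\bibitem{Alimov18} A.\ R.\ Alimov, Bounded contractibility of strict suns in three-dimensional spaces, \emph{Fundam.\ Prikl.\ Mat.}~22 (2018), no.~1, 3--11.

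\bibitem{Alimov20} A.\ R.\ Alimov, Geometric construction of Chebyshev sets and suns in three-dimensional spaces with cylindrical norm, \emph{Moscow Univ.\ Math.\ Bull.}~75 (2020), 209--215.

\bibitem{AT} A.\ R.\ Alimov and I.\ G.\ Tsar'kov, Connectedness and solarity in problems of best and near-best approximation, \emph{Russian Math.\ Surveys}~71 (2016), 1--77.

\bibitem{BWYY} H.\ H.\ Bauschke, X.\ Wang, J.\ Ye, and X.\ Yuan, Bregman distances and Chebyshev sets, \emph{J.\ Approx.\ Theory}~159 (2009), 3--25. Statement numbers refer to the preprint of December 2007.

\bibitem{BH1} H.\ Berens and L.\ Hetzelt, Die metrische Struktur der Sonnen in $\ell_\infty(n)$, \emph{Aequationes Math.}~27 (1984), 274--287.

\bibitem{BH2} H.\ Berens and L.\ Hetzelt, Suns and contractive retracts in the plane, in \emph{Theory of Approximation of Functions} (Kiev, 1983), Nauka, Moscow, 1987.

\bibitem{Brown87} A.\ L.\ Brown, Suns in normed linear spaces which are finite dimensional, \emph{Math.\ Ann.}~279 (1987), 87--101.

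\bibitem{Brown88} A.\ L.\ Brown, On the connectedness properties of suns in finite dimensional spaces, \emph{Proc.\ Centre Math.\ Anal.\ Austral.\ Nat.\ Univ.}~20 (1988), 1--15.

\bibitem{Brown02} A.\ L.\ Brown, On the problem of characterising suns in finite dimensional spaces, \emph{Rend.\ Circ.\ Mat.\ Palermo (2) Suppl.}~68 (2002), 315--328.

\bibitem{Brown03} A.\ L.\ Brown, Suns in polyhedral spaces, in \emph{Seminar of Mathematical Analysis} (Malaga/Seville, 2002/2003), Univ.\ Sevilla, 2003, 139--146.

\bibitem{BdW} H.\ Buhrman and R.\ de Wolf, Complexity measures and decision tree complexity: a survey, \emph{Theoret.\ Comput.\ Sci.}~288 (2002), 21--43.

\bibitem{Cannon} J.\ W.\ Cannon, Taming cell-like embedding relations, in \emph{Geometric Topology}, Lecture Notes in Mathematics, vol.~438, Springer, 1975, 66--118.

\bibitem{CE} M.\ G.\ Crandall and L.\ C.\ Evans, A remark on infinity harmonic functions, \emph{Electron.\ J.\ Differ.\ Equ.\ Conf.}~6 (2001), 123--129.

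\bibitem{Ekeland} I.\ Ekeland, On the variational principle, \emph{J.\ Math.\ Anal.\ Appl.}~47 (1974), 324--353.

\bibitem{Hatcher} A.\ Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Kos} V.\ A.\ Koshcheev, The connectivity and approximative properties of sets in linear normed spaces, \emph{Math.\ Notes}~17 (1975), 114--119.

\bibitem{Tsarkov} I.\ G.\ Tsar'kov, Continuous $\varepsilon$-selection, \emph{Sb.\ Math.}~207 (2016), 267--285.

\bibitem{Vlasov} L.\ P.\ Vlasov, Approximative properties of sets in normed linear spaces, \emph{Russian Math.\ Surveys}~28 (1973), no.~6, 1--66.

\end{thebibliography}
\end{document}
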